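# Stable and unstable standing waves of small amplitude in Klein-Gordon chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the linear stability of small-amplitude standing waves (SWs) in an infinite Klein-Gordon (KG) chain with an analytic on-site potential, without using the discrete nonlinear Schrödinger (DNLS) approximation. Earlier perturbative and numerical work concluded that such waves are unstable for all wave vectors $Q\neq0,\pi$. We prove that this conclusion fails for an open set of potentials. For $Q=\pi-\pi/N$, one family of SWs is linearly stable if the anharmonicity lowers the frequency of travelling waves but raises that of the SW. Outside an explicit set of such cases we prove instability, for commensurate and incommensurate $Q$ and for all but finitely many values of the coupling $C$. For $C<3/4$ the two results give a necessary and sufficient condition for stability. The Morse and quartic chains are always on the unstable side.

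## 1. Introduction

In a harmonic lattice, two travelling waves with opposite wave vectors pass through each other unchanged and form a standing wave. When the lattice is anharmonic, small travelling waves still exist [1], and their modulational stability is decided by the curvature of the dispersion relation and the sign of the nonlinear frequency shift [2]. The stability of their superposition is a more delicate question, since the two waves now interact.

Morgante, Johansson, Kopidakis and Aubry [3,4] found that discreteness destabilizes SWs even when each travelling wave is stable. They concluded that, in an infinite KG chain, every SW with $Q\ne0,\pi$ is unstable at small amplitude. Their argument is a perturbation calculation for the DNLS equation, which describes weak coupling, supported by numerical results for the Morse and quartic potentials. The resulting dynamics was studied in [5].

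Later rigorous results concern multibreathers near the uncoupled limit [6,7] and modulation equations for periodic lattice waves [8]. Stability thresholds of symmetric modes in long Fermi-Pasta-Ulam chains were analysed in [9]. In continuous media, counter-propagating waves are described by mean-field equations in which their modulations decouple at leading order [10,11]. For Stokes waves, resonances of arbitrarily high order have been proved to produce instabilities [12], a main difficulty being to show that their coefficients do not vanish.

In this paper we treat the KG chain itself. We prove the instability predicted in [4] at arbitrary coupling, and we show that it has exceptions. These are invisible in the DNLS equation, where the cross-interaction of two waves is exactly twice their self-interaction. In a KG chain with an asymmetric potential the two can have opposite signs. The lattice can then lock the two travelling waves together in a stable way.

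Several ingredients are taken from earlier work. The Hill operator is that of Aubry's band analysis [13], and the use of Krein signatures is classical [13,14]. The resonance condition $|\cos pQ|>|\cos Q|$ and the reduction to a $4\times4$ matrix appear, for the DNLS equation, in [4]. For incommensurate waves we use the Fuglede-Kadison determinant [15].

The paper is organized as follows. Section 2 introduces the model and Section 3 the SWs. Section 4 contains the two stability theorems and their proofs, which are applied to particular potentials in Section 5. Section 6 concludes. Three technical steps are carried out in the Appendices.

## 2. The model

### 2.1. The Klein-Gordon system

We consider the chain
$$\ddot u_n+V'(u_n)=C(u_{n+1}+u_{n-1}-2u_n)\equiv C(\Delta u)_n,\qquad n\in\mathbb Z,\quad C>0, \tag{1}$$
where $V'(u)=u+g(u)$ and $g(u)=\alpha u^2+\beta u^3+\cdots$ is real analytic near $0$. We write
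$$\omega(k)^2=1+4C\sin^2(k/2),\qquad P(\Omega,k)=\omega(k)^2-\Omega^2 .$$
Fix $Q\in(0,\pi)$, and put $\omega_0=\omega(Q)$, $\omega_2=\omega(2Q)$ and $\theta=\min(Q,\pi-Q)$. The curvature of the dispersion relation is given by
$$\omega_0^3\,\omega''(Q)=C\left[\cos Q-C(1-\cos Q)^2\right]. \tag{2}$$

Let $u$ be a bounded solution which is $2\pi$-periodic in $\tau=\omega_bt$. Let $T$ be the Floquet operator of the linearized equation on $\ell^2\times\ell^2$. We call $u$ *linearly stable* if the spectrum of $T$ lies on the unit circle, and *linearly unstable* if the spectral radius of $T$ exceeds 1.

Following [13], we introduce the operator
$$H(\Omega)=(\omega_b\partial_\tau+i\Omega)^2+1+g'(u)-C\Delta ,$$
acting on $2\pi$-periodic functions of $\tau$ with values in $\ell^2$. Its part $H_0(\Omega)$ without $g'(u)$ multiplies the mode $e^{i(m\tau+kn)}$, denoted $(m,k)$, by $P(\Omega+m\omega_b,k)$. By variation of constants, $H(\Omega)$ is invertible whenever $e^{2\pi i\Omega/\omega_b}$ is not in the spectrum of $T$.

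### 2.2. Small-amplitude limit and interaction coefficients

Insert $u=A_+e^{i(\tau+Qn)}+A_-e^{i(\tau-Qn)}+\text{c.c.}+\cdots$ in (1). The quadratic term generates the modes $(0,0)$, $(0,\pm2Q)$, $(\pm2,0)$ and $(\pm2,\pm2Q)$. After eliminating them, the cubic part of $g(u)$ contains
$$(a|A_+|^2+b|A_-|^2)A_+\,e^{i(\tau+Qn)}+\kappa_2\bar A_+A_-^2\,e^{i(\tau-3Qn)},$$
where
$$\begin{aligned}
a&=3\beta-4\alpha^2+\frac{2\alpha^2}{4\omega_0^2-\omega_2^2},\\
b&=6\beta-4\alpha^2-\frac{4\alpha^2}{\omega_2^2}+\frac{4\alpha^2}{4\omega_0^2-1},\\
\kappa_2&=a+4\alpha^2\left(1-\omega_2^{-2}\right).
\end{aligned}\tag{3}$$
We have $4\omega_0^2-\omega_2^2=3+16C\sin^4(Q/2)\ge3$ and $4\omega_0^2-1>\omega_2^2>1$. Therefore
$$0\le b-2a=4\alpha^2(\omega_2^2-1)\left[\frac1{\omega_2^2}-\frac1{(4\omega_0^2-1)(4\omega_0^2-\omega_2^2)}\right]\le\kappa_2-a, \tag{4}$$
with strict inequalities if $\alpha\neq0$. As $C\to0$, the triple $(a,b,\kappa_2)$ tends to $(a_0,2a_0,a_0)$, where
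$$a_0=3\beta-\tfrac{10}3\alpha^2$$
is the nonlinear coefficient of the DNLS approximation.

## 3. Standing waves

### 3.1. Expansion in the amplitude

The Lindstedt series of a SW is $u_n=\sum_l\varepsilon^lU_l(\tau,x)$, with $x=Qn+\phi$, $U_1=4\cos\tau\cos x$ and $\omega_b=\omega_0+O(\varepsilon^2)$. Each $U_l$ is even in $\tau$ and in $x$. It contains only harmonics $e^{i(m\tau+jx)}$ with $|m|,|j|\le l$ and $m\equiv j\equiv l \pmod 2$, and the harmonics $|m|=|j|=1$ are omitted for $l\ge2$. The series is uniquely determined as long as the divisors $P(m\omega_0,jQ)$ which occur are nonzero.

The highest spatial harmonics obey a closed recursion. Let $X_l(\tau)$ be the coefficient of $e^{ilx}$ in $U_l$, and put $X=\sum_{l\geq1} X_lz^l$. Denote by $[\,\cdot\,]_{l,m}$ the coefficient of $z^le^{im\tau}$. Then
$$X_1=2\cos\tau,\qquad P(m\omega_0,lQ)\,[X]_{l,m}=-[g(X)]_{l,m}\quad(l\ge2). \tag{5}$$

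When $\pi/\theta$ is not an integer, we put $p=\lfloor\pi/\theta\rfloor\ge2$. The series is then defined up to order $2p$ for all but finitely many $C$. For irrational $Q/\pi$, a SW means a family of time-periodic solutions such that, uniformly in $n$ and $\tau$,
$$u_n=\sum_{l\le2p}\varepsilon^lU_l(\tau,Qn+\phi)+O(\varepsilon^{2p+1}),\qquad \omega_b=\omega_0+O(\varepsilon^2). \tag{6}$$
This covers the waves of [4] whose hull functions are $O(\varepsilon)$ in every $C^k$ norm, when the divisors satisfy a Diophantine bound: (6) then follows order by order on inverting the linear part of (1). The construction of these waves is a KAM problem, which we do not take up here.

### 3.2. Commensurate SWs

Let $Q=\pi r/N$ with $r,N$ coprime. We assume
$$\omega(jQ)\neq|m|\omega_0\quad\text{for all } j \text{ and all } |m|\ge2. \tag{7}$$
This excludes finitely many $C$, and none if $Q\ge\pi/2$. Let $\mathcal X$ be the space of functions, $2\pi$-periodic in $\tau$, with $f_{n+N}(\tau)=f_n(\tau+r\pi)$. It is spanned by the modes $(m,k)$ with $k\in mQ+(2\pi/N)\mathbb Z$. A commensurate SW is a small nonzero real solution in $\mathcal X$, even in $\tau$, with $\omega_b$ close to $\omega_0$.

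By (7), the kernel of the linear problem in $\mathcal X$ is spanned by the four modes $(\pm1,\pm Q)$. Lyapunov-Schmidt reduction gives an analytic equation
$$G_+\equiv(\omega_0^2-\omega_b^2+a|A_+|^2+b|A_-|^2)A_++\kappa\,\bar A_+^{N-1}A_-^N+\cdots=0, \tag{8}$$
together with its mirror image. The omitted terms have degree at least five, or are cubic with a factor $\omega_b-\omega_0$.

Invariance under time and lattice shifts allows only monomials in which the powers of $A_-$ and $\bar A_-$ differ by a multiple of $N$. Time reversal and reflection make the coefficients real. The term with $\kappa$ is thus the first one that depends on the position of the wave relative to the lattice. Setting $A_+=\bar A_-=0$ formally, we obtain
$$\kappa=[g(X)]_{2N-1,1}. \tag{9}$$
For $N=2$ this equals $\kappa_2$.

Solutions even in $\tau$ have $A_+=\bar A_-=Z=\varepsilon e^{i\phi}$. They agree with the Lindstedt series up to order $2N-2$. If $\pi/\theta$ is not an integer then $2p<N$, so (6) holds for them too.

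By dihedral symmetry [16], $G_+=ZG_1+\bar Z^{2N-1}G_2$. Here $G_1,G_2$ are real analytic functions of $|Z|^2$, $\operatorname{Re}Z^{2N}$ and $\omega_b$, and $G_2=\kappa$ at the bifurcation point. Hence
$$\operatorname{Im}(G_+/Z)=-G_2\,\varepsilon^{2N-2}\sin2N\phi. \tag{10}$$
If $\kappa\ne0$, there are exactly two families of SWs up to shifts, labelled by $\eta=e^{2iN\phi}=\pm1$. These are the types $E$ and $H$ of [4].

Each family is analytic in $\varepsilon$, and $\varepsilon\to-\varepsilon$ amounts to $\tau\to\tau+\pi$. Each is invariant under a reflection $(n,\tau)\to(n_0-n,\tau+l\pi)$ with $Qn_0+2\phi=l\pi$. The frequency is
$$\omega_b^2=\omega_0^2+(a+b+\delta_{N2}\,\eta\kappa)\,\varepsilon^2+O(\varepsilon^4).$$

## 4. Stability of small-amplitude standing waves

Put $a_s=a+b$ for $Q\ne\pi/2$, and $a_s=a+b+\kappa_2$ for $Q=\pi/2$. The stability is governed by the condition
$$\theta=\pi/N\ \text{ for an integer } N\ge2,\qquad \omega''(Q)<0,\qquad a<0<a_s. \tag{S}$$
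The last inequalities say that the frequency of a travelling wave decreases with the amplitude, while that of the SW increases.

**Theorem 1.** *Let $a_0\ne0$ and $0<Q<\pi$. There is a finite set $\mathcal E$, depending on $V$ and $Q$, with the following property. If $C\notin\mathcal E$ and (S) does not hold, then every SW with wave vector $Q$ and sufficiently small amplitude is linearly unstable.*

**Theorem 2.** *Suppose that (S) holds, and that either $N=2$, or $C<3/4$ and $\kappa\neq0$. Then, for all sufficiently small $\varepsilon$, the SW with $\eta\kappa>0$ is linearly stable on the infinite lattice, and the other one is linearly unstable.*

For $C<3/4$ and $N\ge3$, Eq. (2) gives $\omega''(\pi/N)>0$, whereas $\omega''(Q)<0$ for all $Q\ge\pi/2$. The set $\mathcal E$ will contain the zeros of $\kappa$. Thus, *for $a_0\neq0$, $C<3/4$ and $C\notin\mathcal E$, linearly stable SWs of small amplitude exist if and only if $Q=\pi-\pi/N$ and $a<0<a_s$.*

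### 4.1. Long-wave perturbations for $\theta=\pi/N$

Assume (7), and that $\kappa$, $a$ and $\omega''(Q)$ are nonzero. The operator $H$ commutes with the shift $f_n(\tau)\to f_{n+N}(\tau-r\pi)$. By Bloch's theorem, the spectrum of $T$ consists of the numbers $e^{2\pi i\Omega/\omega_b}$ for which
$$H(\Omega,\xi)=e^{-i\xi n}H(\Omega)e^{i\xi n}$$
has a kernel in $\mathcal X$ for some real $\xi$.

Near $\Omega=\xi=\varepsilon=0$ we eliminate all modes except $(\pm1,\pm Q)$. The Schur complement is an analytic $4\times4$ matrix $M$, even in $\varepsilon$ and Hermitian for real arguments. We use the basis
$$e_1=\cos\tau\cos x,\quad e_2=i\sin\tau\cos x,\quad e_3=i\cos\tau\sin x,\quad e_4=-\sin\tau\sin x,$$
and the variables
$$\nu=2\omega_0\Omega,\qquad \sigma=2C\sin Q\sin\xi,\qquad q=2C\cos Q\,(1-\cos\xi)-\Omega^2 .$$
For $m,j=\pm1$ we have $P(\Omega+m\omega_0,\xi+jQ)=q-m\nu+j\sigma$, which gives $M$ at $\varepsilon=0$.

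Time reversal acts on the basis as $\operatorname{diag}(1,-1,1,-1)$ and changes the sign of $\nu$. The reflection acts as $\operatorname{diag}(1,1,-1,-1)$ and changes the sign of $\sigma$. These symmetries fix the parity of every entry. Combined with complex conjugation, they also show that $M$ is symmetric. Consequently
$$M=\begin{pmatrix}q+\mu_1&-\nu&\sigma&0\\-\nu&q+\mu_2&0&\sigma\\ \sigma&0&q+\mu_3&-\nu\\0&\sigma&-\nu&q+\mu_4\end{pmatrix}+\varepsilon^2M', \tag{11}$$
where the $\mu_i$ depend only on $\varepsilon$, and
$$M'_{ii}=O(|\nu|^2+\sigma^2),\quad M'_{12},M'_{34}=O(\nu),\quad M'_{13},M'_{24}=O(\sigma),\quad M'_{14},M'_{23}=O(\nu\sigma).$$

At $\nu=\sigma=0$, $M$ is the Jacobian of the reduced equations (8). The direction $e_2$ is a time shift, and $e_3$ is a variation of $\phi$. The directions $e_1$ and $e_4$ are equal and opposite variations of $|A_\pm|$. From (8) and (10) we obtain $\mu_2=0$ and
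$$\begin{aligned}
\mu_1&=2(a+b+\delta_{N2}\eta\kappa)\varepsilon^2+O(\varepsilon^4),\\
\mu_4&=2(a-b-\delta_{N2}\eta\kappa)\varepsilon^2+O(\varepsilon^4),\\
\mu_3&=-2N\eta\kappa\,\varepsilon^{2N-2}\left(1+O(\varepsilon^2)\right).
\end{aligned}\tag{12}$$

Put $\mu_0=4a\varepsilon^2$ and $\chi=\omega_0\omega''(Q)/(4C^2\sin^2Q)$. The following statement is proved in Appendix A.

**Lemma 1.** *For small $\varepsilon$, the SW is linearly unstable in each of the following cases:*

1. *$\mu_1\mu_3>0$;*
2. *$a\mu_3<0$;*
3. *$a\mu_3>0$, $a\chi<0$, and $|\mu_0-\mu_3|/\varepsilon^2$ is bounded away from zero.*

*If instead $a$, $\mu_3$, $\chi$ have the same sign and $\mu_1\mu_3<0$, then there is a neighbourhood of $(\Omega,\xi)=(0,0)$, independent of $\varepsilon$, in which all zeros of $\det M$ with real $\xi$ have real $\Omega$.*

We can now prove Theorem 1 for $\theta=\pi/N$. Let $\mathcal E$ consist of the couplings violating (7), the zeros of $\kappa$, $a$, $\chi$, $a+b$, and, for $N=2$, the zeros of $a+b\pm\kappa$. These are rational functions of $C$, and none vanishes identically. For $\kappa$ this is proved in Appendix B. For the others it follows from (2) and from the limit $C\to0$. Hence $\mathcal E$ is finite.

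Suppose that $C\notin\mathcal E$ and that none of the cases 1–3 applies. Then $\mu_1\mu_3<0$ and $a\mu_3>0$.

Assume first that $a>0$, so that $\mu_3>0>\mu_1$. For $N\ge3$ this contradicts $b\ge2a$. For $N=2$ we have $\kappa\geq a>0$, so $\eta=-1$ and $a+b-\kappa<0$. This requires $\alpha\ne0$, and hence $\kappa>a$. Since $\chi<0$ and $\mu_0-\mu_3=4(a-\kappa)\varepsilon^2+O(\varepsilon^4)$, case 3 applies, which is a contradiction.

Therefore $a<0$ and $\mu_3<0<\mu_1$. For $N\ge3$, this gives $a+b>0$, and $\chi<0$ since case 3 does not apply. For $N=2$ we always have $\chi<0$. Moreover $a+b-\kappa\le2a<0$ by (4), so $\eta=1$ and $a+b+\kappa>0$. In both cases (S) holds, as required.

### 4.2. Linearly stable SWs

Assume the hypotheses of Theorem 2, so that $Q=\pi-\pi/N$. For $N=2$, Eq. (4) gives $0<a_s\le2a+2\kappa$, so $\kappa>0$.

The wave with $\eta\kappa<0$ has $a\mu_3<0$ and is unstable. The wave with $\eta\kappa>0$ has $a,\mu_3,\chi<0<\mu_1$, so the last part of Lemma 1 applies to it. It remains to exclude instabilities away from the origin.

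Suppose that $H(\Omega,\xi)f=0$ with $\|f\|=1$ and $\Omega\notin\mathbb R$, along a sequence $\varepsilon\to0$. Multiplication by $e^{i(\tau+Qn)}$ or $e^{2\pi in/N}$ preserves $\mathcal X$. Hence $(\Omega,\xi)$ is defined only modulo $(\omega_b,Q)$ and $(0,2\pi/N)$, and we may take $\operatorname{Re}\Omega$ and $\xi$ bounded. Also $\operatorname{Im}\Omega\to0$, since the harmonic chain is stable.

The imaginary part of $\langle f,Hf\rangle=0$ gives
$$\sum_m(\operatorname{Re}\Omega+m\omega_b)\,\|f_m\|^2=0,$$
where $f_m$ is the $m$th time harmonic. The $f$ are bounded in $H^2$, so a subsequence converges in $H^1$ to a nonzero solution of the unperturbed problem with the same property. This limit must contain modes of both Krein signatures,
$$\Omega+m_1\omega_0=\omega(k_1),\qquad \Omega+m_2\omega_0=-\omega(k_2),$$
with wave vectors $k_1$ and $-k_2$, the Bloch factor included. With $m=m_1-m_2\ge1$, we get
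$$\omega(k_1)+\omega(k_2)=m\omega_0,\qquad k_1+k_2\in mQ+(2\pi/N)\mathbb Z. \tag{13}$$

The case $m\ge3$ is impossible, because $9\omega_0^2\ge9+18C>4\omega(\pi)^2$.

The case $m=1$ is impossible for $C<3/4$, because then $\omega_0<2$. It is impossible for $N=2$ and any $C$, because Minkowski's inequality gives
$$\omega(k_1)+\omega(k_2)\ge\sqrt{4+4C\sin^2\tfrac{k_1+k_2}2}>\omega(k_1+k_2)=\omega_0 .$$

For $m=2$, write $k_1+k_2=2\pi l/N$. If $N$ divides $l$, then $\omega(k_1)=\omega(k_2)$. Otherwise $|\cos(\pi l/N)|\le\cos(\pi/N)=-\cos Q$, so that
$$\omega(k_1)^2+\omega(k_2)^2=2+4C-4C\cos\frac{\pi l}N\cos\frac{k_1-k_2}2\le2\omega_0^2 .$$
Together with (13), the Cauchy-Schwarz inequality again gives $\omega(k_1)=\omega(k_2)$.

Thus $\omega(k_1)=\omega_0$ and $k_1\equiv\pm Q$. The limit of $(\Omega,\xi)$ is therefore equivalent to $(0,0)$, where Lemma 1 excludes nonreal $\Omega$. This proves Theorem 2.

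The Bloch matrices are bounded and of fixed size, so perturbations of the stable wave grow at most polynomially in time. The wave is also linearly stable on every ring whose length is a multiple of its period, in a range of amplitudes independent of that length.

### 4.3. Other commensurate and incommensurate SWs

Now let $\pi/\theta\notin\mathbb Z$. Then $\pi-\theta<p\theta<\pi$, so $|\cos pQ|>|\cos Q|$. Put $k=y-pQ$ and $k'=y+pQ$. Direct expansion gives
$$\begin{aligned}
&\left[4\omega_0^2-(\omega(k)+\omega(k'))^2\right]\left[4\omega_0^2-(\omega(k)-\omega(k'))^2\right]\\
&\qquad=32C\omega_0^2\left[\cos pQ\cos y-\cos Q+\frac{C\sin^2pQ}{2\omega_0^2}\sin^2y\right].
\end{aligned}\tag{14}$$
The last bracket is a polynomial of degree at most two in $\cos y$, with opposite signs at $\cos y=\pm1$. It therefore has a unique root in $(-1,1)$. This root is simple, and is an algebraic function of $C$, analytic on $[0,\infty)$.

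The function $\omega(k)+\omega(k')-2\omega_0$ changes sign between $y=0$ and $y=\pi$. It must do so at this root, and transversally. With $v=\omega'(k)$ and $v'=\omega'(k')$, we thus have
$$\Omega_0\equiv\omega(k)-\omega_0=\omega_0-\omega(k')=-\frac{C\sin y\sin pQ}{\omega_0}\ne0,\qquad v+v'\ne0. \tag{15}$$

The modes $(1,k)$ and $(-1,k')$ are therefore in resonance and have opposite Krein signatures. They are first coupled at order $\varepsilon^{2p}$. At this order only the highest harmonics (5) contribute, but they do so through all their iterated products. Define $F=e^{i\tau}+\sum_{l\ge1}F_l(\tau)z^l$ and the coupling coefficient $B$ by
$$\begin{aligned}
P(\Omega_0+m\omega_0,k+lQ)\,[F]_{l,m}&=-[g'(X)F]_{l,m}\qquad(1\le l<2p),\\
B&=[g'(X)F]_{2p,-1}.
\end{aligned}\tag{16}$$
Only terms with $l+m$ odd occur.

Let $\mathcal R$ be the finite set of modes $(m,\tilde k)$ with $P(\Omega_0+m\omega_0,\tilde k)=0$. Call two modes *connected* if they differ by $(m',jQ)$ with $|j|\le2p$, $j\equiv m'\pmod 2$ and $(m',j)\ne(0,0)$. The next statement is proved in Appendix B.

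**Lemma 2.** *Let $a_0\neq0$. For all but finitely many $C$, the following hold.*

1. *The group velocity is nonzero on $\mathcal R$.*
2. *The only connected pairs in $\mathcal R$ are $\{(1,k),(-1,k')\}$ and its mirror image $\{(1,-k),(-1,-k')\}$, and they are connected only with $|j|=2p$.*
3. *$B\ne0$.*

Put $\gamma=\varepsilon^{2p}$, and measure the frequency and wave vector from the shifted crossing as $\gamma w$ and $\gamma\lambda$. To leading order the two modes then satisfy
$$(w-v\lambda)(w+v'\lambda)+\Gamma^2=0,\qquad \Gamma=\frac{|B|}{2\sqrt{\omega(k)\omega(k')}}, \tag{17}$$
which has the root $w=-i\Gamma$ at $\lambda=0$.

For incommensurate waves this alone does not prove instability. There is no Bloch decomposition, and the spectrum of a non-normal operator can shrink under arbitrarily small perturbations. Appendix C shows that the unstable spectrum survives, for every family satisfying (6). Thus *these SWs are linearly unstable, with growth rate at least $(\Gamma-o(1))\varepsilon^{2p}$.* This completes the proof of Theorem 1.

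The unstable waves are also nonlinearly unstable in $\ell^2$. Indeed, a fixed point of a map $x\mapsto Tx+O(\|x\|^2)$ in a Banach space is Lyapunov unstable if the spectral radius of $T$ exceeds 1 ([17], Theorem 5.1.5).

## 5. Particular potentials

### 5.1. The quartic and Morse potentials

By (3), $a\ge0$ if $\beta\ge4\alpha^2/3$, and $a_s\le0$ if $\beta\le2\alpha^2/3$. Condition (S) therefore requires
$$\tfrac23\alpha^2<\beta<\tfrac43\alpha^2 .$$
This excludes every even potential, in particular the quartic one. It also excludes the Morse potential, for which $\alpha=-3/2$, $\beta=7/6$ and $a_0=-4$. Hence *in the quartic and Morse chains, for each $Q\in(0,\pi)$, all SWs of small amplitude are unstable, apart possibly from finitely many values of the coupling.*

Equation (11) also accounts for the inversion of stability observed in [4] for one unit cell of the Morse chain. At $\sigma=0$,
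$$\det M=\nu^2(1+o(1))\left[\nu^2(1+o(1))-\mu_3\mu_4\right].$$
For $N\ge3$ the two families thus exchange their stability where $a=b$. For $Q=4\pi/5$, formula (3) gives $a-b\approx0.04$ at $C=1$ and $a-b\approx-0.05$ at $C=1.05$. This agrees with the value $C\approx1.0$ found numerically in [4].

### 5.2. Potentials with stable SWs

Take the convex potential $V=u^2/2+u^3/3+u^4/4$ and $Q=\pi/2$. Then
$$a=-1+\frac2{3+4C}<0,\qquad a_s=4+\frac4{3+4C}+\frac4{3+8C}-\frac8{1+4C}.$$
Since $a_s>0$ for $C\ge1/4$, *the small SW with spatial pattern $(1,0,-1,0,\dots)$ is linearly stable on the infinite lattice for every $C\ge1/4$.*

More generally, fix $N\ge3$, $Q=\pi-\pi/N$, $C<3/4$ and $\alpha\ne0$. By (4), $d=b-2a$ is positive and independent of $\beta$. Condition (S) reads $-d/3<a<0$, which is a nonempty open interval of $\beta$.

By (9), $\kappa$ is an affine function of the coefficient of $u^{2N-1}$ in $g$, with slope $\binom{2N-1}{N}$. It therefore vanishes for only one value of that coefficient. So stable SWs exist for an open set of potentials, for every $N$ and at arbitrarily weak coupling. For instance, $\alpha=\beta=1$, $C=1/2$ and $Q=2\pi/3$ give $a=-11/15$ and $a_s=1/9$.

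## 6. Conclusions

The instability of small SWs found in [3,4] holds for the full KG chain, at arbitrary coupling and for arbitrary wave vector, except under condition (S) and for finitely many couplings. The exception (S) is real. At $Q=\pi-\pi/N$ and $C<3/4$, modes of opposite Krein signature meet only at the origin, and the outcome there is fixed by the signs of $a$, $a_s$ and $\eta\kappa$. Stability requires $a$ and $b$ to have opposite signs, which cannot happen in the DNLS equation.

Some questions remain. We have not decided the case where (S) holds with $N\ge3$ and $C\ge3/4$, where further resonances can appear, nor the finitely many exceptional couplings. The existence of the incommensurate waves has been assumed. Finally, the stability in Theorem 2 is linear, and the nonlinear lifetime of these waves is unknown.

## Appendix A. Proof of Lemma 1

Let $D(\nu,\sigma)=\det M$. It is even in $\nu$ and in $\sigma$, and has real Taylor coefficients. For $\varepsilon=\sigma=0$ it equals $(q^2-\nu^2)^2$, with $q=-\nu^2/4\omega_0^2$. Fix a small $\nu_0>0$. By Rouché's theorem, for small $\varepsilon$ and $\sigma$ there are exactly four zeros in $|\nu|<\nu_0$. Moreover $D>0$ at $\nu=\nu_0$ and at $\nu=i\nu_0$.

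Write $d_i=M_{ii}$, $\delta_1=\varepsilon^2+\sigma^2$ and $\delta_2=|\mu_3|+\sigma^2$. For $|\nu|\le2|\sigma|$ we have
$$d_1,d_4=O(\delta_1),\qquad d_2=O(\sigma^2),\qquad d_3=O(\delta_2).$$
At $\nu=0$ the matrix splits into two blocks, so
$$\begin{aligned}
D(0,\sigma)&=(M_{24}^2-d_2d_4)(M_{13}^2-d_1d_3)\\
&=\sigma^2(1+O(\delta_1))\left[\sigma^2(1+O(\delta_1))-\mu_1\mu_3\right].
\end{aligned}\tag{A.1}$$

Next let $\nu=\sigma+\rho$, with $\rho$ complex and $|\rho|\le|\sigma|$. Every term of the determinant containing $M_{14}$ or $M_{23}$ is $O(\varepsilon^2\sigma^4\delta_1)$. The other terms sum to
$$(M_{12}M_{34}-M_{13}M_{24})^2-d_1d_2M_{34}^2-d_3d_4M_{12}^2-d_1d_3M_{24}^2-d_2d_4M_{13}^2+d_1d_2d_3d_4 .$$
The first bracket is $2\sigma\rho+\rho^2+O(\varepsilon^2\sigma^2)$. The next four terms equal $-\sigma^2(d_1+d_4)(d_2+d_3)$, up to $O((\varepsilon^2+|\rho/\sigma|)\sigma^2\delta_1\delta_2)$. The last term is $O(\sigma^2\delta_1^2\delta_2)$.

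We also have $q=\chi\sigma^2+O(|\sigma\rho|+\sigma^4)$ and $\mu_1+\mu_4=\mu_0+O(\varepsilon^4)$. Using $\varepsilon^2\sigma^2\le\delta_1\delta_2$, we obtain
$$\begin{aligned}
\sigma^{-2}D(\sigma+\rho,\sigma)&=4\rho^2-\Phi+O\!\left((\varepsilon+|\sigma|+|\rho/\sigma|)(\delta_1\delta_2+|\rho|^2)\right),\\
\Phi&=(\mu_0+2\chi\sigma^2)(\mu_3+2\chi\sigma^2).
\end{aligned}\tag{A.2}$$

In case 1, (A.1) is negative for small $\sigma\neq0$. Since $D$ is real on the imaginary axis and $D(i\nu_0,\sigma)>0$, it has a nonzero imaginary root.

In case 2, take $\sigma^2$ to be a small fixed multiple of $|\mu_3|$. In case 3, take $4\chi\sigma^2=-(\mu_0+\mu_3)$, so that $\Phi=-(\mu_0-\mu_3)^2/4$. In both cases $\sigma=O(\varepsilon)$ and $\Phi<0$, and the three quantities $|\Phi|$, $\delta_1\delta_2$ and $\varepsilon^2\sigma^2$ are comparable. Put $\rho_0=\frac i2|\Phi|^{1/2}$. On the circle $|\rho-\rho_0|=|\rho_0|/2$, the error in (A.2) is $O(\varepsilon|\Phi|)$. Rouché's theorem gives a nonreal root inside.

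Since $D$ is even in $\nu$, each of these cases yields a root with $\operatorname{Im}\Omega<0$, and hence instability.

Finally, let $a$, $\mu_3$, $\chi$ have the same sign and $\mu_1\mu_3<0$. Then $\Phi$ is bounded below by a positive multiple of $\delta_1\delta_2$. For all small $\varepsilon$ and all small $\sigma\ne0$, (A.1) and (A.2) give
$$D(0,\sigma)>0,\qquad D(|\sigma|,\sigma)<0,\qquad D(\nu_0,\sigma)>0 .$$
There are thus two positive roots and, by evenness, two negative ones. These are all four roots. By continuity they remain real at $\sigma=0$. ∎

## Appendix B. The resonance coefficients

### B.1. Isolation of the resonance

We prove parts 1 and 2 of Lemma 2. The set $\mathcal R$ is given by
$$\cos\tilde k=t_m\equiv1+\frac{1-(\Omega_0+m\omega_0)^2}{2C}.$$
Since $\omega(\pi)\le\omega_0/\sin(Q/2)$, only finitely many $m$ can occur, uniformly in $C$. Each $t_m$ is algebraic and analytic in $C>0$. A polynomial relation among the $t_m$ therefore holds either identically or for finitely many $C$.

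Consider first modes with $m=\pm1$, whose wave vectors are $\pm k$ and $\pm k'$. A vanishing group velocity, or a connection other than those listed, implies one of two relations:

- $lQ\in\pi\mathbb Z$ with $0<l\le2p$. This is impossible, since $2p\theta<2\pi$ and $\pi/\theta\notin\mathbb Z$.
- $y+lQ\in\pi\mathbb Z$ with $|l|\le2p$. By (14), each value of $\cos y$ is taken for at most one $C$, so this excludes finitely many couplings.

Now consider a connection between modes with indices $m,m'$, not both equal to $\pm1$. It implies
$$t_m^2+t_{m'}^2-2t_mt_{m'}\cos jQ=\sin^2jQ .$$
As $C\to0$ we have $2Ct_m\to1-m^2$. The relation can thus hold identically only if $m'=\pm m$ and $\cos jQ=1$. Then $j$ is even, so $j=0$ and $t_m=t_{m'}$. Since $\Omega_0\ne0$, this forces $m=m'$, which is not a connection.

Finally, for $m\ne\pm1$ the function $t_m$ is unbounded, so $t_m=\pm1$ for only finitely many $C$. This proves parts 1 and 2. In particular, the divisors in (16) are nonzero.

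### B.2. Non-vanishing of $\kappa$ and $B$

The coefficients $\kappa$ (for $\theta=\pi/N$) and $B$ (for $\pi/\theta\notin\mathbb Z$) are algebraic functions of $C$. It suffices to show that they are nonzero for small $C$.

The divisors in (5) and (16) tend to $1-m^2$ for $m\ne\pm1$. For $m=\pm1$ they equal $2C$ times one of
$$\cos Q-\cos lQ,\qquad\cos k-\cos(k+lQ),\qquad\cos k'-\cos(k+lQ). \tag{B.1}$$
In the first expression $l$ is odd, with $3\le l\le2N-3$ or $3\le l\le2p-1$ respectively. In the other two $l$ is even, with $2\le l\le2p-2$.

*At $C=0$ all the numbers (B.1) have the same sign.* To see this, let first $Q=\theta$. The first expression is positive because $\theta<l\theta<2\pi-\theta$.

For the other two, put $\theta_1=\pi-p\theta\in(0,\theta)$, and define $\theta_2\in(0,\theta)$ by $\cos\theta_1\cos\theta_2=\cos\theta$. At $C=0$, Eq. (14) gives $y=\pi-\theta_2$. Hence $k=\theta_1-\theta_2$ and $k'=2\pi-\theta_1-\theta_2$. Since $\theta_2<\theta$,
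$$\theta_1+\theta_2<k+l\theta<2\pi-\theta_1-\theta_2\qquad(2\le l\le2p-2).$$
Therefore $\cos(k+l\theta)<\cos k'\le\cos k$, as claimed.

If $Q=\pi-\theta$, choose the sign of $y$ so that $k\equiv\pi-(\theta_1-\theta_2)$ at $C=0$. All cosines in (B.1) then change sign.

Now put $c=\sqrt C$ and $z=c\zeta$. Define $Y=c^{-1}X+\delta F$ as a series in $\zeta$, where $\delta$ is a formal variable with $\delta^2=0$. For $\kappa$ we simply take $\delta=0$. The right-hand sides of (5) and (16) are the two components of $-g(cY)$.

By induction on the degree in $\zeta$, the coefficients of $Y$ are analytic at $c=0$, and its time harmonics $m\ne\pm1$ are $O(c)$. Indeed, each term of the harmonics $\pm1$ of $Y^2$ contains a factor with $m\ne\pm1$. The harmonics $\pm1$ of $g(cY)$ are thus $O(c^3)$, which compensates the small divisors.

Let $Y_m$ denote the time harmonics of $Y$. Then
$$Y_0=-2c\alpha Y_1Y_{-1}+O(c^2),\qquad Y_{\pm2}=\tfrac13c\alpha Y_{\pm1}^2+O(c^2),$$
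and the higher harmonics are $O(c^2)$. It follows that
$$c^{-3}g(cY)_{\pm1}=a_0Y_{\pm1}^2Y_{\mp1}+O(c).$$
At $c=0$, write $Y_{\pm1}=\psi+\delta f^\pm$. The series $\psi$ is odd in $\zeta$ with $\psi_1=1$. The series $f^\pm$ are even, with $f_0^+=1$ and $f_0^-=0$. They satisfy
$$\begin{aligned}
2(\cos Q-\cos lQ)\,\psi_l&=-a_0[\psi^3]_l,\\
2(\cos k-\cos(k+lQ))\,f_l^+&=-a_0[\psi^2(2f^++f^-)]_l,\\
2(\cos k'-\cos(k+lQ))\,f_l^-&=-a_0[\psi^2(f^++2f^-)]_l .
\end{aligned}$$
Undoing the scaling, we find as $C\to0$ that
$$C^{N-2}\kappa\to a_0[\psi^3]_{2N-1},\qquad C^{p-1}B\to a_0[\psi^2(f^++2f^-)]_{2p}. \tag{B.2}$$

Let $s$ be the sign of $-a_0$ times the common sign of (B.1). By induction, $s^i\psi_{2i+1}>0$ and $s^if^\pm_{2i}>0$ for $i\geq1$ in the ranges considered. Each limit in (B.2) is therefore a nonempty sum of nonzero terms of one sign, and so is nonzero. ∎

## Appendix C. Persistence of the unstable spectrum

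We assume (6) and the conclusions of Lemma 2.

### C.1. Reduction to the resonant modes

Let $\Pi$ project on the windows $\{(m,\tilde k+s):|s|\le s_0\}$ around the modes of $\mathcal R$. Take $s_0$ so small that every shift defining a connection sends each window either onto a window or away from all of them.

For $\Omega$ close to $\Omega_0$ and $\varepsilon$ small, the operator $R=(1-\Pi)H_0(\Omega)^{-1}$ is bounded. With $W=g'(u)$, the operator $H(\Omega)$ is invertible if and only if
$$S=\Pi H_0\Pi+\Pi W(1+RW)^{-1}\Pi$$
is invertible on the range of $\Pi$.

Insert (6) and expand in $\varepsilon$, leaving $\omega_b$ unexpanded. This gives $S=S^0+E$ with $\|E\|=O(\varepsilon\gamma)$, where $S^0$ contains the terms of order at most $2p$. A term of order $l$ shifts the modes by $(m',jQ)$ with $|j|\le l$ and $j\equiv m'\pmod 2$.

By Lemma 2, $S^0$ is a finite direct sum of operators of multiplication by blocks $\mathbf D(\Omega,s)$. These blocks are analytic, and Hermitian for real arguments. The pair $(1,k+s)$, $(-1,k'+s)$ gives a $2\times2$ block with diagonal entries
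$$P(\Omega+\omega_b,k+s)+O(\varepsilon),\qquad P(\Omega-\omega_b,k'+s)+O(\varepsilon).$$
Its lower off-diagonal entry is $\gamma\,(Be^{2ip\phi}+o(1))$ as $(\Omega,s,\varepsilon)\to(\Omega_0,0,0)$. The mirror pair gives an equivalent block, and all other blocks are scalar.

Since $v+v'\ne0$, the two diagonal entries have a common real zero $(\Omega_\varepsilon,s_\varepsilon)\to(\Omega_0,0)$. Put $\Omega=\Omega_\varepsilon+\gamma w$ and $s=s_\varepsilon+\gamma\lambda$. Up to a diagonal unitary conjugation, and locally uniformly in $(w,\lambda)$,
$$\gamma^{-1}\mathbf D\to\mathbf D_\infty(w,\lambda)=\begin{pmatrix}-2\omega(k)(w-v\lambda)&\bar B\\B&2\omega(k')(w+v'\lambda)\end{pmatrix}.$$
The determinant of this limit vanishes exactly when (17) holds.

Each scalar block has a real zero in $s$ at $\Omega=\Omega_\varepsilon$. Centring $\lambda$ there, we obtain a limit proportional to $w-\tilde v\lambda$, with $\tilde v$ real and nonzero.

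Let $\mathbb D$ be any small disc centred at $-i\Gamma$, with closure in the lower half plane. Let $\Sigma$ be the set of roots of (17) with $\lambda$ real, which has zero area. All group velocities on $\mathcal R$ are nonzero. Hence, for fixed $w\in\mathbb D\setminus\Sigma$, small $s_0$ and small $\varepsilon$, every block satisfies
$$\|\mathbf D^{-1}\|\le\frac{\text{const}}{\gamma(1+|\lambda|)}\qquad(|s|\le s_0). \tag{C.1}$$

### C.2. A trace per site

Only finitely many values of $m$ occur in $\mathcal R$, so $S$ acts on finite-dimensional vector-valued sequences. Let $\mathbf 1_L$ project on the sites $1\le n\le L$. The operators $A$ with $\|[A,\mathbf 1_L]\|_{HS}=o(\sqrt L)$ form a $C^*$-algebra. On it,
$$\operatorname{Tr}A=\lim L^{-1}\operatorname{tr}(\mathbf 1_LA\mathbf 1_L),$$
taken along a fixed free ultrafilter, is a bounded positive trace (see [18]).

This algebra contains the multiplications by bounded sequences. It also contains the multiplications by bounded functions of the wave vector, on which $\operatorname{Tr}=\int dk/2\pi$. Since $R$ is a norm limit of its truncations in $m$, the algebra contains $\Pi$ and $S$. We work in the subalgebra with unit $\Pi$, and put $\|A\|_2^2=\operatorname{Tr}A^*A$. By (C.1),
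$$\|S^0(w)^{-1}\|=O(\gamma^{-1}),\qquad\|S^0(w)^{-1}\|_2=O(\gamma^{-1/2})\qquad(w\in\mathbb D\setminus\Sigma). \tag{C.2}$$

For invertible $A$, let $\ell(A)=\frac12\operatorname{Tr}\log A^*A$ be the logarithm of the Fuglede-Kadison determinant [15]. Cyclicity of the trace gives $d\ell(A)=\operatorname{Re}\operatorname{Tr}(A^{-1}dA)$. Hence $\ell$ is harmonic along holomorphic families of invertible operators.

### C.3. Proof of instability

Suppose that $S(w)$ is invertible for all $w\in\mathbb D$, along a sequence $\varepsilon\to0$. Fix $w_0\in\mathbb D\setminus\Sigma$, and define
$$K(w)=S^0(w_0)^{-1}\left(S(w)-S^0(w_0)\right),\qquad h_\varepsilon(w)=\gamma^{-1}\left[\ell(1+K)-\operatorname{Re}\operatorname{Tr}K\right].$$
The function $h_\varepsilon$ is harmonic in $\mathbb D$. We have $\|S(w)-S^0(w_0)\|=O(\gamma)$ uniformly in $\mathbb D$. The inequality $\log(1+x)\le x$ and (C.2) therefore give
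$$h_\varepsilon(w)\le\frac{\|K\|_2^2}{2\gamma}\le\text{const}\qquad(w\in\mathbb D). \tag{C.3}$$

Next fix $w\notin\Sigma$, and replace $S(w)$ by $S_t=S^0(w)+tE(w)$ for $0\le t\le1$. By (C.2), $S_t$ is invertible and $\|S_t^{-1}\|_2=O(\gamma^{-1/2})$. The $t$-derivative of $\gamma h_\varepsilon$ is
$$\operatorname{Re}\operatorname{Tr}\left[S_t^{-1}\left(S^0(w_0)-S_t\right)S^0(w_0)^{-1}E\right]=O(\gamma^{-1/2}\cdot\gamma\cdot\gamma^{-1/2}\cdot\varepsilon\gamma)=O(\varepsilon\gamma).$$
So $E$ may be dropped from $h_\varepsilon(w)$ at the cost of $O(\varepsilon)$.

What remains is a sum of integrals over $\lambda$, whose integrands are $O((1+|\lambda|)^{-2})$ by (C.1). By dominated convergence, $h_\varepsilon(w)$ tends to
$$h_\infty(w)=\sum_{\rm blocks}\int_{\mathbb R}\frac{d\lambda}{2\pi}\left[\log|\det(1+K_\infty)|-\operatorname{Re}\operatorname{tr}K_\infty\right],$$
where $1+K_\infty=\mathbf D_\infty(w_0,\lambda)^{-1}\mathbf D_\infty(w,\lambda)$.

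In particular $h_\varepsilon(w_0)\to0$. By (C.3) and Harnack's inequality, a subsequence of $h_\varepsilon$ converges to a harmonic function on $\mathbb D$. This function equals $h_\infty$ almost everywhere.

However, the distributional Laplacian of $h_\infty$ does not vanish. The scalar blocks, the trace terms and the region of large $|\lambda|$ give harmonic contributions. Up to further harmonic terms, each $2\times2$ block contributes
$$\int\left(\log|w-w_+(\lambda)|+\log|w-w_-(\lambda)|\right)\frac{d\lambda}{2\pi},$$
taken over a bounded interval, where $w_\pm$ are the roots of (17). Its Laplacian is the image of the measure $d\lambda$ under $w_\pm$. This has positive mass in $\mathbb D$, because one root equals $-i\Gamma$ at $\lambda=0$. We have reached a contradiction.

Thus, for every small $\varepsilon$, the operator $H(\Omega_\varepsilon+\gamma w)$ fails to be invertible for some $w\in\mathbb D$. The corresponding multiplier belongs to the spectrum of $T$ and lies outside the unit circle. Since $\mathbb D$ can be taken arbitrarily small, the growth rate is at least $(\Gamma-o(1))\varepsilon^{2p}$. ∎
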